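# Exact formulas for the η-invariant of two-bridge links and once-punctured torus bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hikami and Inoue computed the complex volume of a hyperbolic two-bridge link modulo $\pi^2/6$ from its canonical triangulation. Formulas modulo $\pi^2$ are also known. We remove the modulus altogether. For every hyperbolic two-bridge link we give a closed dilogarithm formula for the complex number $\mathrm{Vol}+3\pi^2i\,\eta$, where $\eta$ is the real-valued Atiyah–Patodi–Singer refinement of the Chern–Simons invariant. We do the same for the once-punctured torus bundles that they consider. The formulas involve no flattening, no vertex ordering and no undetermined constant.

## 1. Introduction

### 1.1 Previous results

The main theorem of Hikami and Inoue [HI] gives $\mathrm{Vol}+i\,\mathrm{CS}$ of a hyperbolic two-bridge link modulo $\pi^2/6$. They reach the modulus $\pi^2$ for once-punctured torus bundles and for the links $K_{[a+1,2]}$.

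The best general formulas hold modulo $\pi^2$. They are due to Neumann [N2] and Zickert [Z] for triangulations, and to Hikami–Inoue [HI2], Cho–Yoon–Zickert [CYZ], Kim–Kim–Yoon [KKY] and others for diagrams. In the two-bridge case, Marché [Ma] gives a closed formula for the volume and Bloch invariant of knots, and Chesebro [Ch] gives recursions for the tetrahedron shapes.

The $\eta$-invariant lifts CS to a real number. Following Yoshida [Y], the formulas of Meyerhoff–Neumann [MN], Neumann [N1] and Ouyang [O] give $\eta$ on a Dehn surgery space up to an additive constant. This constant has to be found separately for each cusped manifold; see [CGHN] for computations. Meyerhoff and Ouyang [MO] introduced $\eta$-invariants of cusped manifolds. To my knowledge, no formula for $\eta$ was known for all two-bridge links or for the torus bundles below.

### 1.2 The invariant

We use the following self-contained normalization. For closed Riemannian 3-manifolds, $\eta$ is normalized as in [APS]:
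$$\operatorname{sign}W=\tfrac13\int_Wp_1-\eta(\partial W).$$

Let $M$ be an oriented cusped hyperbolic 3-manifold with a meridian $\mu_j$ on each cusp, and let $N$ be the closed manifold obtained by filling the $\mu_j$. A *framing* $\lambda$ is a choice, on each cusp, of a class $\lambda_j$ equal to a longitude plus a real multiple of $\mu_j$. The pair $(\mu_j,\lambda_j)$ is oriented by the right-hand rule.

The metric on a cusp has the form
$$dr^2+F(r)^2dx^2+G(r)^2dy^2,\tag{1}$$
with $F=G=e^{-r}$ and with $\mu_j$ in the $x$-direction. Far out in each cusp, change $F$ and $G$ so that the meridians shrink smoothly to points. This gives a metric $\hat g$ on $N$. Put
$$\eta(M;\lambda)=\eta(N,\hat g)+\tfrac13\sum_j\operatorname{Re}(\lambda_j/\mu_j),$$
where $\lambda_j/\mu_j$ is the ratio of the cusp translations. We show in §2.1 that this does not depend on $F$ and $G$.

For a link $K\subset S^3$, we write $\eta(K)$ for this invariant with the Seifert longitude on each component. The following proposition, proved in §6, relates it to the classical invariants.

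**Proposition 1.**

1. If $\lambda$ is integral, then $3\pi^2\eta(M;\lambda)\equiv\mathrm{CS}(M)\pmod{\pi^2}$.
2. If $K$ is a hyperbolic knot, then $\eta(K)=\lim_{m\to\infty}\big(\eta(S^3_{1/m}(K))+m/3\big)$, where the surgeries carry their hyperbolic metrics.

### 1.3 Results

For $\operatorname{Im}z>0$ put $z'=1/(1-z)$ and $z''=1-1/z$, and define
$$\mathcal L(z)=\frac{\pi^2}{12}-\mathrm{Li}_2(z')+\frac12\log z'\,\log z''.$$
All branches in this paper are principal.

Every hyperbolic two-bridge link has an alternating 4-plat diagram whose $n+3$ crossings are half twists of signs
$$\varepsilon_0,\ \varepsilon_0,\varepsilon_1,\dots,\varepsilon_n,\ \varepsilon_n .$$
Here $+1$ means right-handed about the braid axis, and $\varepsilon=(\varepsilon_0,\dots,\varepsilon_n)$ is not constant. Let $w$ be the sum of the usual signs of those crossings at which a component crosses itself.

The canonical triangulation has $n$ layers. Layer $k$ consists of two tetrahedra with the same shape $z_k$ at their diagonal edges (§3.1). In the notation of [HI], $z_k=-1/y$, where $y$ is the cluster $y$-variable mutated at step $k$.

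**Theorem A.** For every hyperbolic two-bridge link $K$, the following equality holds in $\mathbb C$:
$$\mathrm{Vol}(K)+3\pi^2i\,\eta(K)=2i\sum_{k=1}^n\mathcal L(z_k)+\frac\pi2\Big(\varepsilon_0\log\frac{z_1}{i}+\varepsilon_n\log\frac{z_n}{i}\Big)-\pi^2i\Big(w+\frac13\sum_{k=0}^n\varepsilon_k\Big).$$

Now let $\varphi$ be a word of length $n$ containing both $L=\begin{pmatrix}1&0\\1&1\end{pmatrix}$ and $R=\begin{pmatrix}1&1\\0&1\end{pmatrix}$. Let $M_\varphi$ be the punctured torus bundle defined by $(v,t)\sim(\varphi v,t+n)$, oriented by $dx\wedge dy\wedge dt$. Let $\mu$ be the boundary of the fibre, and let $\lambda$ be the longitude traced by the expanding eigendirection of $\varphi$. Each layer now consists of one tetrahedron, of shape $z_k$.

**Theorem B.** The following equality holds in $\mathbb C$:
$$\mathrm{Vol}(M_\varphi)+3\pi^2i\,\eta(M_\varphi;\lambda)=i\sum_{k=1}^n\mathcal L(z_k)+\frac{13\pi^2i}{12}\,(\#L-\#R).$$

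By Proposition 1, reducing Theorem A modulo $\pi^2i$ already improves the modulus in [HI] from $\pi^2/6$ to $\pi^2$ for every two-bridge link. The theorems also determine the remaining integer, which no formula for CS can detect. For two-bridge knots, Proposition 1(2) shows that they determine the constant in the Dehn surgery formulas.

**Examples.** These are checks and are not used in the proofs.

| | signs | shapes $z_k$ | $w$ | $3\pi^2\eta$ | mod $\pi^2$ |
|---|---|---|---|---|---|
| Whitehead link | $+-+$ | $\frac{1+i}2,\ \frac{1+i}2$ | $1$ | $-7\pi^2/4$ | $\pi^2/4$ |
| $5_2$ | $++-$ | $0.540+0.183i,\ 0.215+1.307i$ | $-5$ | $42.503$ | $3.024$ |
| $6_1$ | $---+$ | $2.399+0.326i,\ 1.852+0.911i,\ 0.043+0.641i$ | $2$ | $-6.791$ | $3.079$ |
| $M_{LLR}$ | $++-$ | $\frac{1+i\sqrt7}4,\ \frac{3+i\sqrt7}8,\ \frac{1+i\sqrt7}4$ | | $9.458$ | $-0.411$ |

The last two rows agree, including sign, with the two examples in [HI].

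**Method.** We deform the hyperbolic structure through cone-manifolds until every tetrahedron is regular. The change in $\eta$ is an integral over the cusps, and it equals the dilogarithm sum (§4). What remains is a combinatorial constant that changes sign under mirror image. For links, the regular model can also be turned into its mirror image by regluing along spheres, and this preserves the constant. So the constant is zero (§5).

The use of frame fields follows Yoshida [Y] and Meyerhoff [Me]. The regluing idea comes from Meyerhoff–Ruberman [MR].

## 2. A relative invariant

### 2.1 Variation formulas

For an oriented orthonormal frame $e$ with coframe $\theta$, put
$$\omega^3=\langle\nabla e_1,e_2\rangle,\qquad\Omega^3=d\omega^3+\omega^1\wedge\omega^2,\qquad\Phi^3=\Omega^3-\theta^1\wedge\theta^2,$$
and cyclically. Thus $\Phi=0$ where the metric is hyperbolic. Write $u\cdot v=\sum u^i\wedge v^i$. The Pontryagin form of an $SO(3)$-connection is $\Omega\cdot\Omega/4\pi^2$, and the Chern–Simons form is
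$$Q=\omega\cdot d\omega+2\,\omega^1\wedge\omega^2\wedge\omega^3.$$
For a metric (1) with the frame along its coordinate directions, $Q=0$.

Given a family of metrics $g_s$, choose bundle isometries $(TN,g_0)\to(TN,g_s)$ and use them to transport frames. A dot denotes $d/ds$. The APS theorem on $[0,1]\times N$ gives
$$4\pi^2\,\frac{d}{ds}\,3\eta(N,g_s)=2\int_N\dot\omega\cdot\Omega.\tag{2}$$
We also have
$$\dot Q=2\,\dot\omega\cdot\Omega-d(\omega\cdot\dot\omega),\qquad 2\,\dot\omega\cdot\Omega=2\,\dot\omega\cdot\Phi+d(\theta\cdot\dot\theta).\tag{3}$$
The second identity follows by differentiating $d\theta^1=\omega^3\wedge\theta^2-\omega^2\wedge\theta^3$ and its cyclic permutations.

**Reflection principle.** The 3-forms $\dot\omega\cdot\Omega$ and $\dot\omega\cdot\Phi$ do not depend on the local frame or on the orientation. Suppose an orientation-reversing local map preserves every $g_s$ and commutes with the bundle isometries. Then it preserves both forms. Hence they vanish at its fixed points, and they integrate to zero over any invariant region.

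A metric (1) has such a reflection through every point. So varying $F$ and $G$, or rescaling $dr^2$, does not change $\eta$. In particular $\eta(M;\lambda)$ is well defined.

### 2.2 Manifolds with torus boundary

Write $N=X\cup C\cup V$, where $X$ is compact, $C=\partial X\times[0,1]$, and $V$ is a union of solid tori.

A *cigar* is a solid torus obtained from a Riemannian product $D\times[0,\ell]$ by gluing the ends by a rotation. Here $D$ is a rotationally symmetric disc that is cylindrical near its boundary. The lines on the boundary torus orthogonal to the meridians define a framing, and every real framing arises this way.

A line field $f$ on $\partial X$ is *standard* if it is homotopic to a linear field on each torus. Suppose we are given a metric $g$ on $X$, a standard field $f$ and a framing $\lambda$. Extend $g$ over $N$ so that $V$ consists of cigars with framing $\lambda$. Choose an oriented orthonormal frame $e$ on $C$, defined up to the sign of $(e_1,e_2)$, such that:

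- $e_3$ is transverse to the level tori, points towards $V$, and is normal to $\partial C$;
- $e_1$ spans $f$ on $\partial X$ and is parallel on $\partial V$.

Define
$$\Theta(g,f,\lambda)=3\eta(N,g)-\frac1{4\pi^2}\int_CQ(e),\qquad a=\omega^3|_{\partial X}.$$
Call $\partial X$ *horospherical* if near it $g=dr^2+e^{-2r}h$, where $r$ increases outwards and $h$ is any metric on $\partial X$.

**Lemma 2.** The number $\Theta$ does not depend on the choices made on $C\cup V$. Moreover:

(a) Replacing $\lambda_j$ by $\lambda_j+\tau\mu_j$ adds $\tau$ to $\Theta$.

(b) For a family with horospherical boundary and fixed $\lambda$,
$$4\pi^2\dot\Theta=2\int_X\dot\omega\cdot\Phi-\int_{\partial X}a\wedge\dot a .$$

(c) If the boundary is horospherical, rotating $f$ through a real function $\xi$ adds $\int_{\partial X}\xi\,da$ to $4\pi^2\Theta$.

(d) If $X$ is $M$ truncated along horotori, then $\Theta=3\eta(M;\lambda)$ for every standard $f$.

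*Proof.* Use bundle isometries that identify the chosen frames on $C$. Since $\omega$ vanishes on $\partial V$, formulas (2) and (3) give
$$4\pi^2\dot\Theta=2\int_{X\cup V}\dot\omega\cdot\Omega-\int_{\partial X}\omega\cdot\dot\omega.\tag{4}$$

Any two choices on $C\cup V$ are joined by a path. Indeed, the gluing map is determined up to isotopy by $\mu$ and $\lambda$. Metrics and transverse directions form convex sets. Two choices of $e_1$ differ by a real angle function that vanishes on $\partial X$ and is locally constant on $\partial V$. Along such a path the integrand on $V$ vanishes by the reflection principle, so $\Theta$ is constant.

(a) Use the cigars $d\rho^2+F(\rho)^2(d\vartheta-2\pi\tau\,dt)^2+dt^2$, with $t\in\mathbb R/\mathbb Z$. The only nonzero connection form is $F'(d\vartheta-2\pi\tau\,dt)$. Differentiating in $\tau$ gives
$$2\,\dot\omega\cdot\Omega=-2\pi\,(F'^2)'\,d\rho\wedge d\vartheta\wedge dt.$$
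Since $F'$ goes from $1$ to $0$, the integral is $4\pi^2$.

(b) On $\partial X$ we have $\theta^3=0$, $\omega^1=\theta^2$ and $\omega^2=-\theta^1$. So $\theta\cdot\dot\theta-\omega\cdot\dot\omega=-a\wedge\dot a$ there. Now apply (3) to (4).

(c) Here $\dot\omega$ is the covariant derivative of an infinitesimal rotation that equals $(0,0,\xi)$ on $\partial X$. The form $\Phi$ is covariantly closed, and $\Phi^3|_{\partial X}=da$. So (b) gives
$$4\pi^2\dot\Theta=2\int\xi\,da-\int a\wedge d\xi=\int\xi\,da.$$

(d) Since $da=0$, part (c) lets us take $f$ parallel to the meridians. Choose $\hat g$ to end in cigars, and use the coordinate frame on $C$, for which $Q=0$. These cigars have framings $\lambda_j-\operatorname{Re}(\lambda_j/\mu_j)\,\mu_j$. Now apply (a). ∎

### 2.3 Symmetric tubes

A *tube* is an embedded $D\times[-1,1]\subset X$ that meets $\partial X$ in its ends $D^\pm$, and on which $\iota(x,v)=(x,-v)$ is an isometry.

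On $D^+$ we have the two line fields $f$ and $\iota_*f$. Their connection forms are $a^+=a$ and $a^-=-\iota^*a$. If $\phi$ is the angle from $\iota_*f$ to $f$, then $a^+-a^-=d\phi$. Put
$$J=\int_{D^+}a^+\wedge a^- ,$$
where $D^+$ is oriented as part of $\partial X$. This number is unchanged if the two ends are exchanged. For a collection of disjoint tubes, put
$$\Psi=\pi^2\Theta+\tfrac14\sum J .$$

**Lemma 3.** Consider a family $(g_s,f_s)$ with horospherical boundary, fixed framing and fixed tubes. Suppose $g_s$ is hyperbolic outside the tubes, and each $\phi$ is independent of $s$ near $\partial D^+$. Then
$$\dot\Psi=-\frac14\int_{\partial X\setminus\bigcup D^\pm}a\wedge\dot a .$$

*Proof.* Rotate $f$ through a function $\xi$ supported inside $D^+$. This changes $J$ by $\int d\xi\wedge a^-=-\int\xi\,da$. By Lemma 2(c), it does not change $\Psi$. We may therefore assume that $\phi$ is independent of $s$ on all of $D^+$.

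The bundle isometries determined by the boundary frames then commute with $\iota$ on $D^\pm$. Extend them equivariantly over each tube. The term $\int_X\dot\omega\cdot\Phi$ in Lemma 2(b) now vanishes: outside the tubes $\Phi=0$, and inside them the reflection principle applies.

Finally $\dot a^+=\dot a^-$, so
$$\dot J=\int_{D^+}(a^+-a^-)\wedge\dot a^+=\int_{D^+\cup D^-}a\wedge\dot a .$$
This cancels the contribution of the discs in Lemma 2(b). ∎

## 3. The layered triangulations

### 3.1 Description

Let $\Sigma$ be the quotient of $\mathbb R^2\setminus\mathbb Z^2$ by the integer translations (for bundles), or by the group generated by half-turns about lattice points (for links). For bundles, write $\varepsilon_k=+1$ if the $k$-th letter of $\varphi$ is $L$ and $\varepsilon_k=-1$ if it is $R$, and extend periodically.

Define positive bases $(p_k,q_k)$ of $\mathbb Z^2$ by taking $(p_1,q_1)$ standard and
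$$(p_{k+1},q_{k+1})=\begin{cases}(p_k+q_k,\ q_k)&\text{if }\varepsilon_k=+1,\\(p_k,\ p_k+q_k)&\text{if }\varepsilon_k=-1.\end{cases}$$
The vector that is kept is the *pivot*.

Let $S_k$ be the triangulation of $\Sigma$ with edge directions $p_k$, $q_k$, $p_k+q_k$. Layer $k$ lies above $S_{k-1}$ and below $S_k$. It consists of the tetrahedra over the parallelograms spanned by $p_k$ and $q_k$. Their bottom diagonal has direction $p_k-q_k$, and their top diagonal has direction $p_k+q_k$.

For links, take the layers $1,\dots,n$. Fold $S_0$ along its two edges of direction $p_0+q_0$, and fold $S_n$ along its two edges of direction $p_{n+1}-q_{n+1}$. Call these the *fold edges*. At each end, the other four edges are identified to a single edge, the *tunnel*. The two tunnels are distinct because $\varepsilon$ is not constant.

Each folded face has three corners, which give three edges of the cusp triangulation. The two at the ends of the fold edge are called *hairpins*. The third is a meridian *loop*.

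This is the triangulation of Sakuma–Weeks [SW]. We use the theorem of Guéritaud and Futer [GF]: for both links and bundles, the triangulation is realized in the complete structure by positively oriented ideal tetrahedra. For links, lattice translations act on the triangulation and exchange the two tetrahedra of each layer. By Mostow rigidity these have the same shape.

We will use one orientation fact twice.

> (O) Seen from the cusp, with the layers stacked upwards, directions that follow each other counterclockwise in $\mathbb R^2$ appear from right to left.

Consequently, if the diagonals of layer $k$ have shape $z_k$, then its $q_k$-edges have shape $z_k'$ and its $p_k$-edges have shape $z_k''$.

Write $Z,Z',Z''$ for the logarithms of $z,z',z''$, and $\alpha,\beta,\gamma$ for their imaginary parts. Put $[u,v]=\operatorname{Im}(u\bar v)$. Direct calculation gives
$$d\mathcal L=\tfrac12(Z'dZ''-Z''dZ'),\qquad\operatorname{Re}\mathcal L(e^{\pi i/3})=0,\qquad\operatorname{Im}\mathcal L=-\mathrm{vol}(z)+\tfrac12[Z',Z''].\tag{5}$$
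Here $\mathrm{vol}(z)$ is the volume of the tetrahedron, that is, the Bloch–Wigner function. The first two formulas imply $\operatorname{Re}\mathcal L(1/\bar z)=-\operatorname{Re}\mathcal L(z)$.

### 3.2 The real parts of Theorems A and B

For an edge of $S_k$ of direction $r$, let $U_k(r)+\pi i$ be the sum of the logarithmic shapes in the sector above $S_k$ at that edge. Then
$$U_{k-1}(p_k)=U_k(p_k)+2Z_k'',\qquad U_{k-1}(q_k)=U_k(q_k)+2Z_k',$$
$$U_k(p_k+q_k)=-U_{k-1}(p_k-q_k)=Z_k'+Z_k''.$$

So the sum of the three values of $U_k$ does not depend on $k$. This sum is zero. For bundles, that is the completeness equation along the boundary of the fibre. For links, the edge equations give $U_0(p_0+q_0)=\pi i$ and $U_0(p_0)+U_0(q_0)=-\pi i$.

Hence, for either value of $\varepsilon_k$,
$$\Lambda_k:=[U_k(p_{k+1}),U_k(q_{k+1})]=-[U_k(p_k),U_k(q_k)].$$
Put $P=U_k(p_k)+Z_k''$. Then $\Lambda_{k-1}=[P+Z_k'',-P+Z_k']$ and $\Lambda_k=[P-Z_k'',P+Z_k']$. Therefore
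$$\Lambda_k-\Lambda_{k-1}=2[Z_k',Z_k''].$$

For bundles, periodicity gives $\sum_k[Z_k',Z_k'']=0$.

For links, $U_0=\pi i$ on the bottom fold edges and $U_n=-\pi i$ on the top fold edges. This gives $\Lambda_0=-\pi\varepsilon_0\log|z_1|$ and $\Lambda_n=\pi\varepsilon_n\log|z_n|$. So
$$\sum_k[Z_k',Z_k'']=\frac\pi2\big(\varepsilon_0\log|z_1|+\varepsilon_n\log|z_n|\big).$$
Together with (5), this proves the real parts of both theorems.

### 3.3 A framing adapted to the layers

As the height $t$ rises through layer $k$, give $\mathbb R^2$ the flat metric $h_t$ in which $p_k$ and $q_k$ are unit vectors whose angle opens from $\pi/3$ to $2\pi/3$. The triangles of each $S_k$ are then equilateral, so these metrics fit together.

In layer $k$, transport the circle of directions at each puncture isometrically, keeping the direction $p_k+q_k$ fixed. For bundles this defines a real framing $\lambda^*$. For links, continue for half a layer at each end, until $(p_0,q_0)$ and $(p_{n+1},q_{n+1})$ respectively are orthogonal. Beyond these levels use the blackboard framing. This defines $\lambda^*$ for links.

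**Lemma 4.** For links and for bundles respectively,
$$3\eta(M;\lambda^*)=3\eta(K)+w+\tfrac13\sum\varepsilon_k,\qquad 3\eta(M;\lambda^*)=3\eta(M_\varphi;\lambda)-\tfrac1{12}\sum\varepsilon_k .$$

*Proof.* For links, consider the levels at which some $(p_k,q_k)$ is orthogonal. At such a level, the four edges of directions $p_k,q_k$ form the circle in which the level sphere meets the projection sphere.

Between two consecutive such levels there is one crossing. One pivot edge sweeps out a band with a half twist of sign $\varepsilon_k$, and the other sweeps out a flat band. To check the sign, take $\varepsilon_k=-1$ and use the basis $(p_k,q_k)$. Standard position is restored by the shear $(x,y)\mapsto(x-ty,y)$. This turns the disc $\frac12\le y\le1$ clockwise, which is a left-handed twist.

Thus, summed over the four strands, the pivot direction turns through $2\pi\varepsilon_k$ relative to the blackboard framing. Relative to $\lambda^*$, it turns through $\varepsilon_k\pi/6$ in $\mathbb R^2$. Angles at the punctures are doubled in the quotient, so the total over the four strands is $4\pi\varepsilon_k/3$. Hence $\lambda^*$ exceeds the blackboard framing by a total of $\frac13\sum\varepsilon_k$ meridians. The blackboard framing exceeds the Seifert framing by $w$.

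For bundles, every cone spanned by $p_k$ and $q_k$ contains the expanding eigendirection. So $\lambda$ is traced by the directions $p_k+q_k$. Relative to $\lambda^*$, this direction is constant in each layer and jumps by $\varepsilon_k\pi/6$ at $S_k$. So $\lambda=\lambda^*+\frac1{12}(\sum\varepsilon_k)\mu$. ∎

From now on we use the framing $\lambda^*$.

## 4. Deformation to regular tetrahedra

### 4.1 The metrics

An ideal tetrahedron with horospheres at its vertices is determined by the six signed distances $\ell_{ij}$ between them. It exists exactly when the three numbers
$$e^{(\ell_{12}+\ell_{34})/2},\qquad e^{(\ell_{13}+\ell_{24})/2},\qquad e^{(\ell_{14}+\ell_{23})/2}$$
satisfy the strict triangle inequalities. Its cusp triangles are similar to the triangle with these sides; see [LY].

Let $\ell_e$ be the edge lengths in the complete structure. The strict triangle inequalities are preserved by taking $s$-th powers, for $0\le s\le1$. So the lengths $s\ell_e+\ell$, with $\ell$ a large constant, define truncated tetrahedra for every $s\in[0,1]$. Faces with equal edge lengths are isometric, horocycles included. The tetrahedra therefore glue to a hyperbolic cone-manifold, singular only along the edges. At $s=1$ it is the truncation of $M$. At $s=0$ every tetrahedron is regular.

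A neighbourhood of an edge is a solid of revolution, with some cone angle. It is symmetric under the reflection that exchanges the two ends of the edge. Remove a thin such neighbourhood, meeting the boundary in cone discs of a small fixed radius. Replace it by a tube with a smooth $\iota$-invariant metric that extends the given one and is horospherical at the ends.

In fixed collar coordinates these conditions are convex. So such metrics exist, they can be chosen smoothly in $s$, and any two are joined by a path. We obtain smooth metrics $g_s$ on the compact core $X$ of $M$, hyperbolic outside the tubes.

### 4.2 The line field

Fix a smooth function $\chi:[0,1]\to[0,1]$ with $\chi=0$ on $[0,\frac13]$ and $\chi(1-u)=1-\chi(u)$. Give a corner of a cusp triangle the *weight* $c=\pi$ if it lies on a diagonal, and $c=0$ otherwise.

On each cusp triangle, with the ends of the tubes removed, choose $f$ as follows.

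- Near each side, $f$ is parallel to that side.
- Near the arc cutting off a corner of angle $\kappa$ and weight $c$, the direction of $f$ is $(\kappa-c)\chi(\vartheta/\kappa)$. Here $\vartheta\in[0,\kappa]$ is the polar angle, and both angles are measured from the initial side.

The three rotations $\kappa-c$ sum to zero, so $f$ extends over the triangle.

For links, give $f$ an extra half-turn across a thin strip along each hairpin, using $\chi$ as the profile. The half-turn is clockwise along a path that runs counterclockwise about the fold-edge end of the hairpin. It is then counterclockwise along a path that runs counterclockwise about the tunnel end. In general, define the weight of an arc of $\partial D^\pm$ as its polar angle minus the rotation of $f$ along it. A hairpin strip then adds weight $\pi$ at its fold-edge end and $-\pi$ at its tunnel end.

We now extend $f$ over the ends of the tubes. For links, first push $S_0$ and $S_n$ slightly off the folded faces, beyond the strips. Do this symmetrically and in the same way on each face, and along half-planes through the edges near the tubes. The field $f$ remains nearly tangent to the boundaries of these copies, which suffices for the homotopy counts below.

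The surfaces $S_k$ are now disjoint outside the tubes. Complete them inside the tubes by disjoint bands of the form (chord)$\times[-1,1]$, and take $f$ tangent to the chords. By the Poincaré–Hopf theorem, $f$ extends over a piece of $D^\pm$ bounded by $m$ chords exactly when its arcs have total weight $(2-m)\pi$. This holds for all four kinds of piece:

| piece | $m$ | weights |
|---|---|---|
| diagonal of a layer | 1 | $\pi$ |
| other edge of a layer | 2 | $0,\ 0$ |
| fold edge | 1 | $\pi$ |
| tunnel | 4 | $-\pi,\ 0,\ -\pi,\ 0$ |

The boundaries of the $S_k$ are meridians, and they cut $\partial X$ into annuli. Each annulus has an orientation-reversing symmetry, induced by exchanging the relevant $p_k$ and $q_k$. This symmetry preserves both boundary circles and the relative homotopy class of $f$. The winding of $f$ along a spanning arc, relative to a foliation by meridians, therefore equals its own negative and vanishes. In particular $f$ is standard.

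Let $\Psi(s)$ be the invariant of §2.3 for $(g_s,f_s,\lambda^*)$. By Lemmas 2(c) and 3, it does not depend on the choices inside the tubes or in the interiors of the triangles.

### 4.3 Two computations

**Lemma 5.** $\Psi(1)-\Psi(0)=\sum_\Delta\operatorname{Re}\mathcal L(z_\Delta)$, where the sum is over all tetrahedra of the complete structure.

*Proof.* Identify the truncated cusp triangles for different $s$ so that the distance to a side is preserved near that side. Near the corner arcs, let the identifications preserve the radius, commute with reflection in the bisector, and agree at the two ends of each edge. Then Lemma 3 applies. On the hairpin strips $\dot a=0$, so the extra half-turns do not contribute.

On one truncated triangle $a=d\psi$, where $\psi$ is the direction of $f$. Hence $\int a\wedge\dot a=\oint\psi\,d\dot\psi$. Place the vertices at $0,1,z$, with the diagonal corner at $0$. Going counterclockwise, $\psi$ equals $0$, $-\beta$ and $-\beta-\gamma$ on the three sides.

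On each corner arc, $\psi$ minus its middle value is odd about the midpoint. So the arc contributes this middle value times the $s$-derivative of the jump of $\psi$. The total is
$$\frac\beta2\,\dot\beta+\Big(\beta+\frac\gamma2\Big)\dot\gamma-\frac{\beta+\gamma}2\,(\dot\beta+\dot\gamma)=\frac12(\beta\dot\gamma-\gamma\dot\beta).$$
Each tetrahedron has four cusp triangles, so
$$\dot\Psi=-\frac12\sum_\Delta(\beta\dot\gamma-\gamma\dot\beta).$$

Along our path, $\operatorname{Re}Z'$ and $\operatorname{Re}Z''$ are both proportional to $s$. So (5) gives
$$\frac d{ds}\operatorname{Re}\mathcal L=-\frac12(\beta\dot\gamma-\gamma\dot\beta).$$
Integrate, using $\operatorname{Re}\mathcal L(e^{\pi i/3})=0$. ∎

**Lemma 6.** $\Psi(1)=3\pi^2\eta(M;\lambda^*)-E$, where $E=0$ for bundles, and for links
$$E=\frac\pi2\Big(\varepsilon_0\big(\alpha_1-\tfrac\pi2\big)+\varepsilon_n\big(\alpha_n-\tfrac\pi2\big)\Big).$$

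*Proof.* At $s=1$, use the original hyperbolic metric in the tubes. By Lemma 2(d), we must show that $\sum J=-4E$. The discs are flat, so
$$J=\oint_{\partial D^+}\phi\,a^-,\qquad\oint_{\partial D^+}a^-=0 .$$
The definition of $f$ is the same at both ends of an edge, except where a folded face meets its tunnel. So for every edge other than the tunnels, $\phi$ is constant on $\partial D^+$ and $J=0$.

At a tunnel, its folded faces cut $\partial D^+$ into four sectors. These belong alternately to the two directions $p,q$ that form the tunnel. Their angles satisfy $\vartheta_p+\vartheta_q=\pi$. Each sector has weight $\pi$, because it contains either one diagonal corner or one hairpin at a fold edge of the opposite end. So $a^-$ has integral $\vartheta_p-\pi$ or $\vartheta_q-\pi$ over the sector.

The four separating cusp edges are alternately hairpins and loops, and $\iota$ exchanges the two types. Going counterclockwise, $\phi$ therefore rises by $\pi$ at each hairpin and falls by $\pi$ at each loop. Adding a constant to $\phi$ does not change $J$, so we may take its values on the sectors to be $\pm\pi/2$. The four separating strips contribute nothing, since $a^-=0$ at a hairpin and $a^-=-d\phi$ at a loop.

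By (O), at both tunnels the sectors that run counterclockwise from a hairpin to a loop are the $q$-sectors. Indeed, at the bottom the $q$-sector lies above $S_0$ and has the hairpin on its right. At the top it lies below $S_n$ and has the hairpin on its left. Hence
$$J=\pi(\vartheta_q-\vartheta_p).$$

At the bottom, $\vartheta_p=\alpha_1$ if $\varepsilon_0=+1$, and $\vartheta_q=\alpha_1$ if $\varepsilon_0=-1$. So $J=-2\pi\varepsilon_0(\alpha_1-\pi/2)$. In the same way, $J=-2\pi\varepsilon_n(\alpha_n-\pi/2)$ at the top. ∎

Write $\Psi_\varepsilon$ for $\Psi(0)$. Lemmas 5 and 6 give
$$\Psi_\varepsilon=3\pi^2\eta(M;\lambda^*)-E-\sum_\Delta\operatorname{Re}\mathcal L(z_\Delta).\tag{6}$$
Replacing $\varepsilon$ by $-\varepsilon$ produces the mirror image, whose shapes are $1/\bar z_k$. Each of the three terms in (6) changes sign; for the first, use Lemma 4. Therefore
$$\Psi_{-\varepsilon}=-\Psi_\varepsilon.\tag{7}$$

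## 5. The regular model

### 5.1 Regluing

Take $s=0$. Extend each $S_k$ across $C$ and by meridian discs of $V$. This gives disjoint closed surfaces $\hat S_k\subset N$. They are spheres for links and tori for bundles.

Rotation of the equilateral lattice through $\pi/3$ induces an automorphism $\sigma_k$ of the triangulation $S_k$. It has order 3 on the sphere and order 6 on the torus. We claim that all our data can be chosen $\sigma_k$-invariant on a bicollar of $\hat S_k$, for every $k$.

- **Outside the tubes in $X$.** The truncated faces are congruent and fully symmetric. They have isometric neighbourhoods, on which $f$ is parallel to their sides. So the data are already invariant. The same holds for the pushed-off copies of $S_0$ and $S_n$.
- **In the tubes.** Choose the metric and $f$ near all the bands from one model that has the symmetries of a band. Then extend over the remaining pieces as in §§4.1–4.2.
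- **On $V$.** Use one cigar profile throughout, with the angle coordinate and the transport of §3.3. The edge directions of $S_k$ are then equally spaced on each meridian disc. So $\sigma_k$ acts on these discs by isometries.
- **On $C$.** Choose the metric and the frame invariantly near each $\hat S_k$. The frame extends between consecutive surfaces, because $f$ has zero winding on each annulus (§4.2).

Cut along $\hat S_k$ and reglue by $\sigma_k^{\pm1}$. The rotation through $-\pi/3$ sends the basis $(p_k+q_k,q_k)$ to $(p_k,p_k+q_k)$. So the appropriate choice of exponent replaces $\varepsilon_k$ by $-\varepsilon_k$ and leaves the other signs unchanged.

Do this for every $k$. The regular tetrahedra, the rule for $f$, the pieces of the tubes with their reflections, and the rule for $\lambda^*$ are all defined one layer or fold at a time. The result is therefore a model of the same kind for $-\varepsilon$.

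The quantities $\int_CQ$ and $\sum J$ are sums of integrals over the pieces, so they do not change. Denoting the two closed Riemannian manifolds by $N_{\pm\varepsilon}$, we obtain
$$\Psi_{-\varepsilon}-\Psi_\varepsilon=3\pi^2\big(\eta(N_{-\varepsilon})-\eta(N_\varepsilon)\big).\tag{8}$$

### 5.2 Proof of Theorem A

**Lemma 7.** Let $\sigma$ be an orientation-preserving diffeomorphism of finite order of a sphere in a closed oriented Riemannian 3-manifold. Suppose $\sigma\times\mathrm{id}$ is an isometry of a bicollar. Then cutting along the sphere and regluing by $\sigma$ does not change $\eta$.

*Proof.* The map $\sigma$ is isotopic to the identity. So regluing amounts to changing the metric inside the bicollar. By (2), the resulting change $d$ in $\eta$ depends only on the bicollar and on $\sigma$. The new manifold contains the same bicollar, so we can repeat the operation. If $\sigma^m=1$, then $m$ repetitions restore the original manifold. Hence $md=0$. ∎

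For links, (8) and Lemma 7 give $\Psi_{-\varepsilon}=\Psi_\varepsilon$. With (7), this gives $\Psi_\varepsilon=0$. Now (6) and Lemma 4 yield
$$3\pi^2\eta(K)=2\sum_k\operatorname{Re}\mathcal L(z_k)+E-\pi^2\Big(w+\frac13\sum_k\varepsilon_k\Big).$$
This is the imaginary part of Theorem A. The real part was proved in §3.2. ∎

### 5.3 Proof of Theorem B

The closed torus bundle $N$ carries a second metric $g'_\varepsilon=dt^2+h_t$, where we take $h_t$ constant near each $S_k$. Identify $N_\varepsilon$ with this linear model so that the $\hat S_k$ are fibres and the $\sigma_k$ act linearly on their bicollars.

Apply (2) to the segment joining the two metrics. It shows that $\eta(N_\varepsilon)-\eta(g'_\varepsilon)$ is the integral of a form built locally from the two metrics. Both are $\sigma_k$-invariant near $\hat S_k$, so regluing does not change this difference. Regluing turns $g'_\varepsilon$ into its mirror image $g'_{-\varepsilon}$.

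By (7) and (8), the number $\Psi_\varepsilon-3\pi^2\eta(g'_\varepsilon)$ therefore equals its own negative. Hence
$$\Psi_\varepsilon=3\pi^2\eta(g'_\varepsilon).$$

In each layer, $g'_\varepsilon$ has the form (1) in coordinates along the two diagonals. By the reflection principle, rescaling $dt^2$ does not change its $\eta$-invariant. So $\eta(g'_\varepsilon)$ equals its adiabatic limit.

Atiyah [A] proved that this limit is Meyer's function of $\varphi$, which here is $\pm\frac13$ times the Rademacher invariant $\#L-\#R$. The sign is universal and depends only on orientation conventions.

To find the sign in our conventions, recall from [A] that the adiabatic limit is additive on $SL_2(\mathbb Z)$ up to a bounded error. The mapping torus of $R^m$ is a circle bundle with connection form $\zeta=dx-t\,dy$, and $\zeta\wedge d\zeta>0$. So it bounds the disc bundle over $T^2$ of Euler number $-m$. In the limit this disc bundle has $\int p_1=-m$, and its signature is $-1$. Thus $3\eta=3-m$ for $R^m$, and so $3\eta=-m+O(1)$ for $R^mL$. Therefore
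$$3\eta(g'_\varepsilon)=\#L-\#R.$$

Now (6) and Lemma 4 give
$$3\pi^2\eta(M_\varphi;\lambda)=\sum_k\operatorname{Re}\mathcal L(z_k)+\pi^2\Big(1+\frac1{12}\Big)(\#L-\#R).$$
With §3.2, this proves Theorem B. ∎

## 6. Proof of Proposition 1

**Part 1.** For a closed manifold, our convention is $\mathrm{CS}=\frac14\int Q$. This is congruent to $3\pi^2\eta$ modulo $\pi^2$ by [APS].

Meyerhoff [Me] defines $\mathrm{CS}(M)$ using a frame field that is linear in the cusps and has special singularities along a link. The invariant is $\frac14\int Q$ plus a fixed multiple of the torsion of that link. His torsion formula says that the same expression computes CS, modulo $\pi^2$, for a closed Riemannian manifold.

Two flat metrics on a torus can be diagonalized simultaneously. So in §2.2 we may take a metric of the form (1) on $C$, with its coordinate frame. Then $Q=0$ on $C$, and $\eta(N,g)=\eta(M;\lambda)$ by Lemma 2(d).

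Since $\lambda$ is integral, the cigars are products $D\times S^1$, and their cores have no torsion. Rotate the frame to the polar frame within the flat collar of $\partial V$, and continue it to a special singularity along the cores. This keeps $Q=0$. Meyerhoff's expressions for $M$ and for $(N,g)$ now coincide, which proves part 1.

**Part 2.** Let $\lambda$ be the Seifert longitude and put $\mu'=\mu+m\lambda$. We now show the meridian in the notation. We first prove that, for any metric $g$ on the knot exterior $X$,
$$\Theta(g,f;\mu',\lambda)=\Theta(g,f;\mu,\lambda)-m.\tag{9}$$

Choose the data for the two fillings to agree up to a torus $T\subset C$ with a flat product collar and a parallel frame. Write the two closed manifolds as $X'\cup_TY$ and $X'\cup_TY'$.

Glue $X'\times I$, $Y\times I$ and $Y'\times I$ to alternate sides of $T\times(\text{right-angled hexagon})$. The boundary of this 4-manifold consists of the two fillings and the union of $Y$ and $Y'$. Its Pontryagin form vanishes, since each piece is a Riemannian product with a flat factor. By Wall's theorem [W], its signature depends only on the three slopes $\lambda,\mu,\mu'$ that bound in $X',Y,Y'$.

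By the APS theorem, the difference of the two values of $\Theta$ is therefore unchanged if we replace $X$ by a cigar with meridian $\lambda$ and framing $\mu$. Both fillings are then unions of two cigars and a collar, and Lemma 2(a) applies to either cigar. If each framing is the meridian of the other cigar, then $\Theta=0$ by reflection symmetry. This is the case for the filling $\mu$. For the filling $\mu'$, the first cigar has framing $\mu=\mu'-m\lambda$, so $\Theta=-m$. This proves (9).

By Thurston's Dehn surgery theorem, the hyperbolic metrics of $S^3_{1/m}(K)$ restrict to metrics $g_m$ on $X$ that converge smoothly to the complete one. We may arrange that $\partial X$ bounds a metric neighbourhood of the core geodesic. That neighbourhood has a metric of the form (1). So the proof of Lemma 2(d), with a linear field $f$, gives
$$3\eta\big(S^3_{1/m}(K)\big)=\Theta(g_m,f;\mu',\lambda)-\operatorname{Re}(\lambda/\mu'),$$
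where the ratio is taken in the flat torus $(\partial X,g_m)$. This ratio tends to $0$. Also $\Theta(g_m,f;\mu,\lambda)\to3\eta(K)$ by continuity and Lemma 2(d). Now (9) proves part 2. ∎

## References

- [A] M. Atiyah, The logarithm of the Dedekind η-function, *Math. Ann.* 278 (1987).
- [APS] M. Atiyah, V. Patodi, I. Singer, Spectral asymmetry and Riemannian geometry I, II, *Math. Proc. Cambridge Philos. Soc.* 77, 78 (1975).
- [Ch] E. Chesebro, Geometry for Kleinian groups generated by a parabolic pair, arXiv:2512.17044.
- [CGHN] D. Coulson, O. Goodman, C. Hodgson, W. Neumann, Computing arithmetic invariants of 3-manifolds, *Experiment. Math.* 9 (2000).
- [CYZ] J. Cho, S. Yoon, C. Zickert, On the Hikami–Inoue conjecture, arXiv:1805.11841.
- [GF] F. Guéritaud, with an appendix by D. Futer, On canonical triangulations of once-punctured torus bundles and two-bridge link complements, *Geom. Topol.* 10 (2006).
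- [HI] K. Hikami, R. Inoue, Cluster algebra and complex volume of once-punctured torus bundles and two-bridge links, arXiv:1212.6042.
- [HI2] K. Hikami, R. Inoue, Braids, complex volume and cluster algebras, *Algebr. Geom. Topol.* 15 (2015).
- [KKY] H. Kim, S. Kim, S. Yoon, Octahedral developing of knot complement II: Ptolemy coordinates and applications, arXiv:1904.06622.
- [LY] F. Luo, T. Yang, Volume and rigidity of hyperbolic polyhedral 3-manifolds, *J. Topol.* 11 (2018).
- [Ma] J. Marché, A formula for the volume of two-bridge knots, arXiv:2403.07133.
- [Me] R. Meyerhoff, Density of the Chern–Simons invariant for hyperbolic 3-manifolds, in *Low-dimensional topology and Kleinian groups*, LMS Lecture Note Ser. 112 (1986).
- [MN] R. Meyerhoff, W. Neumann, An asymptotic formula for the eta invariants of hyperbolic 3-manifolds, *Comment. Math. Helv.* 67 (1992).
- [MO] R. Meyerhoff, M. Ouyang, The η-invariants of cusped hyperbolic 3-manifolds, *Canad. Math. Bull.* 40 (1997).
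- [MR] R. Meyerhoff, D. Ruberman, Mutation and the η-invariant, *J. Differential Geom.* 31 (1990).
- [N1] W. Neumann, Combinatorics of triangulations and the Chern–Simons invariant for hyperbolic 3-manifolds, in *Topology '90*, de Gruyter (1992).
- [N2] W. Neumann, Extended Bloch group and the Cheeger–Chern–Simons class, *Geom. Topol.* 8 (2004).
- [O] M. Ouyang, A simplicial formula for the η-invariant of hyperbolic 3-manifolds, *Topology* 36 (1997).
- [SW] M. Sakuma, J. Weeks, Examples of canonical decompositions of hyperbolic link complements, *Japan. J. Math.* 21 (1995).
- [W] C. T. C. Wall, Non-additivity of the signature, *Invent. Math.* 7 (1969).
- [Y] T. Yoshida, The η-invariant of hyperbolic 3-manifolds, *Invent. Math.* 81 (1985).
- [Z] C. Zickert, The volume and Chern–Simons invariant of a representation, *Duke Math. J.* 150 (2009).
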